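\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ppt}{\le_{\textsc{ppt}}}
\newcommand{\problembox}[4]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\linewidth}
\textsc{#1}\hfill\textbf{Parameter:} #3\\
\textbf{Input:} #2\\
\textbf{Question:} #4
\end{minipage}}\par\medskip}

\title{Subset Sum Reductions Without Guessing}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Fixed parameter tractability}
\keywords{subset sum, polynomial certificate, polynomial parameter transformation}

\begin{document}
\maketitle

\begin{abstract}
In his study of short certificates, Włodarczyk (ISAAC 2024) proved that \textsc{Subset Sum}, parameterized by the bit length of the target, is equivalent to \textsc{Knapsack}, to modular \textsc{Subset Sum}, and to three kinds of boolean linear programs with few constraints. He also showed that \textsc{Subset Sum} in permutation groups is at least as hard as \textsc{3Coloring} parameterized by pathwidth. Both theorems use nondeterministic reductions.

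We give short, self-contained proofs of both, in which every reduction is deterministic. For the equivalence, we pack a system of inequalities into one equation and unpack it by binary addition. For the hardness result, we encode a coloring directly with two kinds of permutations.
\end{abstract}

\section{Introduction}

A solution to \textsc{Subset Sum} with $n$ items and target $t$ can be written down with $n$ bits. Can a polynomial-time verifier be convinced by only $\poly(\log t)$ bits? Building on work of Drucker, Nederlof, and Santhanam~\cite{DNS}, Włodarczyk~\cite{W} made this question the starting point for a theory of \emph{polynomial certificates}, that is, certificates whose length is polynomial in the parameter.

Problems in this theory are compared by \emph{nondeterministic polynomial parameter transformations} (NPPT). These extend the usual polynomial parameter transformations (PPT) by letting the reduction guess $\poly(k)$ bits, where $k$ is the parameter. The two main theorems of~\cite{W} are stated and proved with such guesses. We show that both have simpler proofs that guess nothing.

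\subsection{The problems under consideration}

Numbers are encoded in binary, and the parameter of a problem is written in square brackets.

\subparagraph{Subset Sum and Knapsack.}
\textsc{Subset Sum} asks whether some of the given non-negative integers $p_1,\dots,p_n$ add up to $t$. In \textsc{Knapsack}, item $i$ has a non-negative size $p_i$ and weight $w_i$. We seek a set of items with total size at most $t$ and total weight at least $w$.

\subparagraph{Integer Linear Programming.}
Given $A\in\{-1,0,1\}^{m\times n}$ and $b\in\zz^m$, the problem \textsc{0-1 ILP} asks for $x\in\{0,1\}^n$ with $Ax=b$. In \textsc{Monotone 0-1 ILP} the entries of $A$ lie in $\{0,1\}$. In \textsc{0-Sum 0-1 ILP} we have $b=0$ and require $x\ne 0$.

\subparagraph{Groups.}
\textsc{Group-$G$ Subset Sum} asks whether a given sequence of elements of $G$ has a subsequence whose product, taken in the given order, is a given target. We consider the cyclic groups $\zz_q$ and the symmetric groups $S_k$.

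\subsection{Our contribution}

The following two theorems are proved in~\cite{W} with NPPT in place of PPT. Every PPT is an NPPT, so our statements imply the original ones.

\begin{theorem}\label{thm:equiv}
There is a PPT from each of the following problems to each of the others:
\begin{enumerate}
\item \textsc{Subset Sum}$[\log t]$;
\item \textsc{Knapsack}$[\log(t+w)]$ and \textsc{Knapsack}$[\log(p_{\max}+w_{\max})]$;
\item \textsc{0-1 ILP}$[m]$, \textsc{Monotone 0-1 ILP}$[m]$, and \textsc{0-Sum 0-1 ILP}$[m]$;
\item \textsc{Group-$\zz_q$ Subset Sum}$[\log q]$.
\end{enumerate}
\end{theorem}

The original proof consists of eleven reductions, five of them nondeterministic. It relies on the algorithms of Bellman~\cite{Bellman}, Pisinger~\cite{Pisinger}, and Eisenbrand and Weismantel~\cite{EW}. To reach the 0-sum problem it also uses a lower bound for Graver bases~\cite{BMS}.

We observe that all seven problems are systems of few linear inequalities. Hence one elementary algorithm and one reduction to \textsc{Subset Sum} serve all of them. In the other direction, the equations of binary addition give all three ILP problems. Treating the target as an additional item makes these equations homogeneous, so the 0-sum problem needs no gadget.

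\begin{theorem}\label{thm:perm}
$\textsc{3Coloring}[\mathrm{pw}]\ppt\textsc{Group-$S_k$ Subset Sum}[k]$, with $k=\Oh((\mathrm{pw}+1)^3)$.
\end{theorem}

The original proof first simulates a coloring on a counter machine. It then characterizes the runs of the machine in a semidirect product, embeds this group in $S_k$ for $k=\Oh(\mathrm{pw}^4)$, and guesses the target permutation.

We need no intermediate problem. A color is stored as the rotation of a ring of three counters, and each edge is checked by a single permutation that increments two counters. A false claim about a color increments a counter that the target requires to stay at zero. The target depends only on the vertex degrees and a labeling of the vertices, so there is nothing to guess.

\subparagraph{Earlier work and credit.}
Several ideas come from~\cite{W}: solving the instance outright when $\log n$ is large, reusing labels along a path decomposition, and building counters from a permutation of large order. Moving counters between blocks of points also appears there, with two blocks in place of our three.

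The ingredients of \Cref{thm:equiv} are standard, and our contribution is their arrangement. Packing equations into the digits of one number goes back at least to Karp~\cite{Karp} and is used in~\cite{W}. Deterministic reductions that trade large coefficients for additional rows were given by Knop, Pilipczuk, and Wrochna~\cite{KPW} and by Rohwedder and Węgrzycki~\cite{RW}. The latter is the closest precedent for \Cref{lem:unpack}. Running times like that of \Cref{lem:alg} are known~\cite{EW,RW}, and our proof uses the familiar binary splitting of multiplicities (see, e.g.,~\cite{Lawler}). The integral in \Cref{lem:counter} is the one used by Nair~\cite{Nair}. We prove all of these facts below.

\textsc{Subset Sum} in permutation groups has also been studied without a parameter~\cite{LRZ}, and with the number of selected elements as the parameter~\cite{Lohrey}.

\subparagraph{Organization of the paper.}
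\Cref{sec:prelim} fixes the notation. \Cref{sec:equiv} proves \Cref{thm:equiv} and \Cref{sec:perm} proves \Cref{thm:perm}; these two sections are independent. We do not revisit the results on scheduling and on other variants of \textsc{Subset Sum} proved in the appendix of~\cite{W}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $|I|$ denotes the length of the input. Inequalities and rounding apply to vectors coordinatewise, and $\mathbf 1$ is the all-ones vector. Subset sums include the empty sum.

A \emph{PPT} from $P$ to $Q$ is a deterministic polynomial-time algorithm that maps an instance of $P$ with parameter $k$ to an equivalent instance of $Q$ with parameter at most $\poly(k)$. We write $P\ppt Q$ if one exists. A reduction that has already found the answer outputs a fixed yes- or no-instance.

\subparagraph{Pathwidth.}
A \emph{path decomposition} of a graph is a sequence of vertex sets, called \emph{bags}, with two properties: the bags containing any given vertex form a non-empty interval, and the endpoints of every edge share a bag. In $\textsc{3Coloring}[\mathrm{pw}]$ we ask whether a graph has a proper 3-coloring. As in~\cite{W}, the input includes a path decomposition whose bags have at most $\mathrm{pw}+1$ vertices.

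\subparagraph{Permutations.}
The factors of a product are applied from left to right. For the opposite convention, reverse the sequence produced by our reduction. The order of a permutation is the least common multiple of its cycle lengths.

\begin{lemma}\label{lem:counter}
Given $N\ge 2$, we can construct in polynomial time a permutation of $\Oh(\log^2 N)$ points whose order exceeds $N$.
\end{lemma}
\begin{proof}
Let $s$ be the least integer with $4^s>N$. Take disjoint cycles of lengths $1,2,\dots,2s+1$, and let $L$ be the least common multiple of these lengths. The number $J=\int_0^1 z^s(1-z)^s\,dz$ lies in $(0,4^{-s}]$. Expanding the integrand shows that $J$ is an integer combination of $\frac1{s+1},\dots,\frac1{2s+1}$. Thus $LJ$ is a positive integer, and $L\ge 4^s>N$.
\end{proof}

\section{Equivalences}\label{sec:equiv}

We use the following common generalization of the problems in \Cref{thm:equiv}.

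\problembox{Boolean System}{A matrix $A\in\zz^{m\times n}$ and a vector $b\in\zz^m$. Let $\Delta=\max(2,\max_{i,j}|A_{ij}|)$.}{$m+\log\Delta$}{Is there $x\in\{0,1\}^n$ with $Ax\le b$?}

The first lemma will let us assume that $\log n$ is polynomial in the parameter.

\begin{lemma}\label{lem:alg}
\textsc{Boolean System} can be solved in time $\Delta^{\Oh(m^2)}\poly(|I|)$.
\end{lemma}
\begin{proof}
We maintain a multiset $C$ of columns and a set $B\subseteq\zz^m$ with the following invariant: the system is feasible if and only if some subset sum of $C$ is at most some vector of $B$. Initially $C$ contains all columns of $A$, and $B=\{b\}$.

In one round, write the multiplicity of each column in $C$ as $r+2u$ with $r\in\{1,2\}$. Put $r$ copies of that column into $C_0$ and $u$ copies into $C'$. Let $S$ be the set of subset sums of $C_0$. The integers in $[0,r+2u]$ are exactly the numbers $e+2f$ with integers $0\le e\le r$ and $0\le f\le u$. Hence the subset sums of $C$ are exactly the vectors $s+2z$, where $s\in S$ and $z$ is a subset sum of $C'$. The invariant therefore survives the update
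\[
C\leftarrow C',\qquad B\leftarrow\{\lfloor(\beta-s)/2\rfloor : \beta\in B,\ s\in S\}.
\]
After $\Oh(\log n)$ rounds $C$ is empty, and we accept if and only if $B$ contains a non-negative vector.

There are at most $(2\Delta+1)^m$ distinct columns, so $S\subseteq[-R,R]^m$ for $R=2\Delta(2\Delta+1)^m$. We compute $S$ by adding one column at a time. By induction, any two vectors of $B$ differ by at most $2R$ in each coordinate: subtracting vectors of $S$ raises this bound to $4R$, and halving restores it. Thus $|S|,|B|\le(2R+1)^m=\Delta^{\Oh(m^2)}$ throughout.
\end{proof}

Next we pack a system into one equation. Call a \textsc{Subset Sum} instance \emph{$\ell$-bit} if its items are positive and $1\le t\le\sum_i p_i<2^\ell$.

\begin{lemma}\label{lem:pack}
In polynomial time we can either solve a given instance of \textsc{Boolean System} or turn it into an equivalent $\ell$-bit instance of \textsc{Subset Sum} with $\ell=\Oh(m^3\log\Delta)$.
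\end{lemma}
\begin{proof}
If $n\ge\Delta^{m^2}$, then \Cref{lem:alg} solves the instance in polynomial time. So assume $\log n<m^2\log\Delta$. The entries of $Ax$ lie in $[-n\Delta,n\Delta]$. We reject if some $b_j$ is below this range, and we lower every $b_j$ above it to $n\Delta$.

Let $h$ be the least integer with $2^h>2n\Delta$, and put $M=2^{h+1}$. Then $Ax\le b$ holds if and only if $Ax+s-b=0$ for some $s\in\{0,\dots,2^h-1\}^m$. Write each $s_j$ in binary, using $h$ new boolean variables. Every entry of $Ax+s-b$ has absolute value less than $M$. Hence this vector vanishes if and only if
\[
\sum_{j=1}^m M^{j-1}(Ax+s-b)_j=0,
\]
because this equation forces the first non-zero entry, if there is one, to be divisible by $M$.

We have obtained one equation in $n+mh$ boolean variables, whose coefficients have absolute value at most $M^m$. Substitute $1-y$ for every variable $y$ with a negative coefficient, and drop the variables with coefficient zero. The equation now reads $\sum_i p_iy_i=t$ with all $p_i>0$, and $\sum_i p_i\le(n+mh)M^m$. This sum has $\Oh(mh)=\Oh(m^3\log\Delta)$ bits. If $t\notin[1,\sum_i p_i]$, the answer is yes for $t=0$ and no otherwise.
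\end{proof}

To unpack an equation, we spell out binary addition.

\begin{lemma}\label{lem:unpack}
An $\ell$-bit instance of \textsc{Subset Sum} can be turned in polynomial time into equivalent instances of \textsc{0-Sum 0-1 ILP} and of \textsc{Monotone 0-1 ILP}, each with $\Oh(\ell)$ rows.
\end{lemma}
\begin{proof}
Let $a[j]$ denote the bit of value $2^j$ in the number $a$. Take boolean variables $x_0,x_1,\dots,x_n$. For $0<j<\ell$, let each of $c_j$ and $d_j$ stand for a sum of $n$ new boolean variables, and put $c_0=c_\ell=d_\ell=0$. Consider the homogeneous system
\begin{align}
\sum_{i=1}^n p_i[j]\,x_i+c_j&=t[j]\,x_0+c_{j+1}+d_{j+1} &&(0\le j<\ell),\label{eq:add}\\
c_j&=d_j &&(0<j<\ell).\label{eq:copy}
\end{align}
All its coefficients lie in $\{-1,0,1\}$.

Suppose that $\sum_{i=1}^n p_ix_i=t$. Set $x_0=1$, and let $c_j=d_j$ be the carry entering position $j$ when the selected items are added in binary. Every carry is at most $n$, since $c_{j+1}\le(n+c_j)/2$. No carry enters position $\ell$, since $t<2^\ell$. So we obtain a solution with $x_0=1$.

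Conversely, take any solution, multiply \eqref{eq:add} by $2^j$, and sum over $j$. By \eqref{eq:copy} the carries cancel, leaving $\sum_{i=1}^n p_ix_i=tx_0$. If $x_0=1$, this solves the \textsc{Subset Sum} instance. If $x_0=0$, then all $x_i$ vanish because the items are positive. In that case \eqref{eq:add} gives $c_j=2c_{j+1}$, so all variables vanish. The system is therefore the desired instance of \textsc{0-Sum 0-1 ILP}.

For the monotone problem, fix $x_0=1$. The system takes the form $(A^+-A^-)z=b$, where $A^+$ and $A^-$ are 0-1 matrices with, say, $N$ columns. Replace it with
\[
A^+z+y=b+N\mathbf 1,\qquad A^-z+y=N\mathbf 1,
\]
where each entry of $y$ is a sum of $N$ new boolean variables. Subtracting the two equations recovers the old system. Conversely, a solution $z$ of the old system extends by $y=N\mathbf 1-A^-z$, whose entries lie in $[0,N]$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:equiv}]
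Each listed problem with parameter $k$ can be written as a \textsc{Boolean System} with parameter $\Oh(k+1)$, counting an equation as two inequalities.
\begin{itemize}
\item For \textsc{Subset Sum}, discard the items larger than $t$ and write $\sum p_ix_i=t$.
\item For \textsc{Knapsack}, discard the items larger than $t$ and replace each $w_i$ by $\min(w_i,w)$. Write $\sum p_ix_i\le t$ and $\sum w_ix_i\ge w$. The coefficients are bounded both by $t+w$ and by $p_{\max}+w_{\max}$.
\item For the ILP problems, keep the given equations. In the 0-sum case add $\sum x_i\ge1$.
\item For $\zz_q$, represent the elements $g_1,\dots,g_n$ and the target $g$ by integers in $[0,q)$. Write $\sum g_ix_i-q\sum y_i=g$, with $n$ new boolean variables $y_i$.
\end{itemize}
\Cref{lem:pack} then either solves the instance or gives an equivalent $\ell$-bit instance of \textsc{Subset Sum} with $\ell\le\poly(k)$.

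This instance can in turn be written as any listed problem with parameter $\Oh(\ell)$. For \textsc{Subset Sum} there is nothing to do. For \textsc{Knapsack}, put $w_i=p_i$ and $w=t$. For $\zz_q$, put $q=2^\ell$, which exceeds the target and every subset sum. For the ILP problems, apply \Cref{lem:unpack} and note that a monotone instance is also an instance of \textsc{0-1 ILP}.
\end{proof}

\section{Permutation Subset Sum}\label{sec:perm}

We now prove \Cref{thm:perm}. Let $G=(V,E)$ be the input graph, with $n$ vertices and at least one edge, and put $p=\mathrm{pw}+1$. The usual dynamic program decides 3-colorability in time $3^{\Oh(p)}\poly(|I|)$: it scans the bags and stores the colorings of the current bag that extend properly to all vertices seen so far. This is polynomial time if $n\ge3^p$, so we may assume that $\log n=\Oh(p)$.

\subparagraph{Labels.}
Order the vertices by the first bag containing them, breaking ties arbitrarily. In this order, give each vertex $w$ a label $\lambda(w)\in[p]$ that is not used by an earlier vertex in the first bag of $w$. If $uv$ is an edge and $u<w\le v$, then $u$ lies in the first bag of $w$, because the interval of bags containing $u$ reaches the first bag of $v$. Hence
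\begin{equation}\label{eq:label}
uv\in E\ \text{ and }\ u<w\le v\quad\Longrightarrow\quad\lambda(w)\ne\lambda(u).
\end{equation}
In particular, adjacent vertices have different labels. Let $D_x$ be the number of edges with an endpoint labeled $x$, so that $\sum_x D_x=2|E|$.

\subparagraph{The construction.}
By \Cref{lem:counter}, there is a permutation $\sigma$ of a set $\Omega$ of size $\Oh(\log^2 n)$ whose order exceeds $6|E|$. We permute the set $[p]\times\zz_3\times\Omega$, which has $k=3p|\Omega|=\Oh(p^3)$ points. One may picture a ring of three counters for each label. For $x\in[p]$ and $c\in\zz_3$ define
\begin{align*}
\rho_x&\colon (x,a,\omega)\mapsto(x,a+1,\omega) &&\text{for all } a\in\zz_3,\ \omega\in\Omega,\\
\tau_{x,c}&\colon (x,c,\omega)\mapsto(x,c,\sigma(\omega)) &&\text{for all } \omega\in\Omega,
\end{align*}
with all other points fixed. Thus $\rho_x$ rotates ring $x$, and $\tau_{x,c}$ increments the counter currently at position $c$ of that ring.

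To form the sequence, go through the vertices $v$ in order and list:
\begin{enumerate}
\item two copies of $\rho_{\lambda(v)}$;
\item for each neighbor $u<v$, the six permutations $\tau_{\lambda(u),c}\,\tau_{\lambda(v),d}$ with $c,d\in\zz_3$ and $c\ne d$. Each of them is a single element of the sequence, called the \emph{test} $(u,v,c,d)$.
\end{enumerate}
At the end, append two copies of $\rho_x$ for every $x\in[p]$. The target is
\[
g=\prod_{x\in[p]}\tau_{x,0}^{D_x}.
\]
The construction takes polynomial time, so \Cref{thm:perm} follows from the next lemma.

\begin{lemma}
Some subsequence has product $g$ if and only if $G$ is 3-colorable.
\end{lemma}
\begin{proof}
Fix any subsequence. At each moment, the \emph{offset} of label $x$ is the number of copies of $\rho_x$ selected so far, modulo 3. Let $e_x$ be its final value. Let $f(v)$ be the offset of $\lambda(v)$ just after the two rotations listed for $v$. By \eqref{eq:label}, when the tests of an edge $uv$ are reached, the offsets of $\lambda(u)$ and $\lambda(v)$ are still $f(u)$ and $f(v)$.

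Follow a point that starts at $(x,a,\omega)$. Its first coordinate never changes, and its second is always $a$ plus the offset of $x$. So a selected test $(u,v,c,d)$ applies $\sigma$ to its third coordinate exactly when $(x,a)$ is one of the two pairs
\[
\bigl(\lambda(u),\,c-f(u)\bigr),\qquad\bigl(\lambda(v),\,d-f(v)\bigr).
\]
We say that the test \emph{hits} these pairs. If $H(x,a)$ is the number of selected tests hitting $(x,a)$, then the product of the subsequence is
\[
(x,a,\omega)\mapsto\bigl(x,\ a+e_x,\ \sigma^{H(x,a)}(\omega)\bigr).
\]
The numbers $H(x,a)$ and $D_x$ are at most $6|E|$, which is less than the order of $\sigma$. Hence the product equals $g$ if and only if
\begin{equation}\label{eq:target}
e_x=0,\qquad H(x,0)=D_x,\qquad H(x,1)=H(x,2)=0\qquad\text{for all }x\in[p].
\end{equation}

Suppose that \eqref{eq:target} holds. By the last condition, every selected test $(u,v,c,d)$ has $c=f(u)$ and $d=f(v)$. So each edge has at most one selected test, and it has none if $f(u)=f(v)$. The total number of hits is $\sum_x D_x=2|E|$, so exactly $|E|$ tests are selected. Every edge therefore has one, and $f$ is a proper coloring.

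Conversely, take a proper coloring $V\to\zz_3$. Selecting zero, one, or two rotations sets an offset to any desired value. We can thus make $f$ equal to the given coloring, and use the final rotations to make every $e_x$ zero. For each edge $uv$ with $u<v$, select the test $(u,v,f(u),f(v))$. It hits $(\lambda(u),0)$ and $(\lambda(v),0)$, so \eqref{eq:target} holds.
\end{proof}

\section{Conclusion}

Neither the equivalence class of \textsc{Subset Sum}$[\log t]$ nor the hardness of its permutation variant depends on nondeterministic reductions. Our transformations therefore transfer polynomial compressions as well as polynomial certificates.

The proof of \Cref{thm:perm} uses little non-commutativity. All its permutations lie in a direct power of the wreath product $\zz_L\wr\zz_3$, where $L$ is the order of $\sigma$. The rotations are what allow a ring of counters to be reused for a new vertex. We do not know how to imitate them in a cyclic group. Doing so would show that a polynomial certificate for \textsc{Subset Sum}$[\log t]$ yields one for $\textsc{3Coloring}[\mathrm{pw}]$.

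\end{document}
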